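\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ED}{\mathrm{EDdegree}}
\newcommand{\gED}{\mathrm{gEDdegree}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Nearest Points on Toric Varieties\\ for Arbitrary Weights}}
\author{Claude}
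\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
We compute the Euclidean distance degree of every projective toric variety for every
choice of nonzero weights, removing the genericity hypothesis from the formula of Helmer and Sturmfels.
One formula uses maximum likelihood bidegrees of faces, and another uses multiplicities of
discriminants. The degree drops exactly where the principal $A$-determinant vanishes.
For weighted rank one approximation of matrices we obtain closed formulas in the ranks of
submatrices of the weight matrix.
\end{abstract}

\section{Introduction}

The weights in a least squares problem come with the application, and they need not be generic.
Suppose that the pairwise products of $d$ unknown numbers have been measured with varying accuracy.
We are then led to the problem
\begin{equation}\label{eq:pairs}
\hbox{Minimize} \quad \sum_{1\le i<j\le d}\lambda_{ij}\,(t_it_j-u_{ij})^2 .
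\end{equation}
Let $d=4$ and let the data $u$ be generic. For most weights there are $28$ pairs $\pm t$ of
critical points in $(\CC^*)^4$. If $\lambda_{12}=\lambda_{34}=2$ and the other weights are $1$,
there are only $20$. This paper determines such numbers for all projective toric models and all weights.

Let $A=(a_1,\ldots,a_n)$ be an integer $d\times n$-matrix of rank $d$, with distinct columns
and with $(1,\ldots,1)$ in its row space. We may assume $\ZZ A=\ZZ^d$, and we exclude the trivial case $n=d$.
The toric variety $X_A\subset\PP^{n-1}$, parametrized by the monomials $t^{a_i}$, has dimension $m=d-1$.
It need not be smooth or normal. Each nonempty face $F$ of $P={\rm conv}(A)$ gives a torus orbit
$O_F$ with closure $X_F$. We write $\Vol(F)$ for the degree of $X_F$, and $\Eu(F)$ for the value
on $O_F$ of the local Euler obstruction of $X_A$. Both are computed from $A$ by polyhedral geometry \cite{MT}.

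For $\lambda\in(\CC^*)^n$, the {\em Euclidean distance degree} $\ED_\lambda(X_A)$ counts the
critical points of $\sum_i\lambda_i(x_i-u_i)^2$ on the smooth locus of the affine cone over $X_A$,
for generic $u$ \cite{DHOST}. Helmer and Sturmfels \cite[Theorem 1.1]{HS} found its value for generic $\lambda$:
\begin{equation}\label{eq:HS}
\gED(X_A)\,=\,\sum_{j=0}^{m}(-1)^{m-j}(2^{j+1}-1)\,V_j,
\qquad V_j=\sum_{\dim F=j}\Eu(F)\,\Vol(F).
\end{equation}
Maxim, Rodriguez and Wang \cite{MRWs} pose the problem of finding an analogous formula
for unit weights, and for the {\em defect}, that is, the drop from the generic value.

Our first answer involves the linear projection $x\mapsto A\cdot{\rm diag}(\lambda)\cdot x$.
For a $j$-dimensional face $F$, it restricts to a rational map $X_F\dashrightarrow\PP^j$.
Let $g_0(F,\lambda),\ldots,g_j(F,\lambda)$ be the projective degrees of that map (Definition~\ref{def:g}).
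Statisticians know them, in reverse order, as the maximum likelihood (ML) bidegrees \cite{HuSt} of the
scaled toric model ${\rm diag}(\lambda)X_F$. The first is $\Vol(F)$ and the last is the ML degree.

\begin{theorem}\label{thm:one}
For every weight vector $\lambda\in(\CC^*)^n$,
\begin{equation}\label{eq:main}
\ED_\lambda(X_A)\,=\,\sum_{j=0}^{m}(-1)^{m-j}\sum_{k=0}^{j}2^k\,V_{j,k}(\lambda),
\qquad V_{j,k}(\lambda)=\sum_{\dim F=j}\Eu(F)\,g_k(F,\lambda).
\end{equation}
\end{theorem}

The base locus of our projection is
$$ S_\lambda\,=\,\{x\in X_A \,:\, A\cdot{\rm diag}(\lambda)\cdot x=0\}. $$
If $X_F$ misses $S_\lambda$ then $g_k(F,\lambda)=\Vol(F)$ for all $k$. So only faces that meet
$S_\lambda$ require any computation, and for $S_\lambda=\emptyset$ we recover (\ref{eq:HS}).
Since $V_{j,0}(\lambda)=V_j$, the defect is always even. Theorem~\ref{thm:anyq} gives a version of
(\ref{eq:main}) for inner products that are not diagonal.

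Our second answer involves discriminants. For a variety $W\subset\PP^{n-1}$, let $\Delta_W$ be the
equation of its dual variety if that is a hypersurface, and $\Delta_W=1$ otherwise. Put $\Delta_F=\Delta_{X_F}$.
Up to exponents, the {\em principal $A$-determinant} is $E_A=\prod_F\Delta_F$. It vanishes at $\lambda$
if and only if $S_\lambda\ne\emptyset$ \cite[\S 10.1]{GKZ}.
Let $\Delta_{A,2A}(u,\lambda)$ be the discriminant, with the same convention, of the Laurent polynomial
$\sum_i u_it^{a_i}+\sum_i\lambda_it^{2a_i}$. Finally, set
\begin{equation}\label{eq:eps}
\varepsilon(F)\,=\,\sum_{G\supseteq F}(-1)^{m-\dim G}\,2^{\dim G}\,\Eu(G)\,\mu(G/F).
\end{equation}
Here $G$ runs over faces, and $\mu(G/F)$ is a subdiagram volume times a lattice index, recalled in
Section~\ref{sec:disc}. Thus $\varepsilon(F)$ is a polyhedral invariant of $A$.
It equals $2^{\dim F}$ if $X_A$ is smooth along $O_F$.
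We write $\mult_\lambda$ for the order of vanishing of a polynomial at $\lambda$.

\begin{theorem}\label{thm:two}
Let $\lambda\in(\CC^*)^n$ and $M(\lambda)=\sum_F\varepsilon(F)\cdot\mult_\lambda\Delta_F$. For generic $u$,
\begin{equation}\label{eq:defect}
\gED(X_A)-\ED_\lambda(X_A)\,=\,M(\lambda)\,-\,\mult_\lambda\Delta_{A,2A}(u,\,\cdot\,).
\end{equation}
This defect is zero if and only if $E_A(\lambda)\neq0$. If $E_A(\lambda)=0$ and $s=\dim S_\lambda$ then
\begin{equation}\label{eq:bounds}
0\,<\,\frac{M(\lambda)}{s+1}\,\le\,\gED(X_A)-\ED_\lambda(X_A)\,\le\,M(\lambda),
\end{equation}
and the last inequality is an equality if and only if $S_\lambda$ is finite.
\end{theorem}

That $E_A(\lambda)\ne0$ forces the defect to vanish is \cite[Proposition 4.1]{HS}.
Theorem~\ref{thm:two} adds the converse and the size of the drop.
The corresponding criterion for the ML degree is due to Am\'endola {\it et al.}~\cite{Am}.
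For arbitrary projective varieties, the ED degree has been expressed through Segre classes by Aluffi and
Harris \cite{AH}, and as a weighted Euler characteristic by Maxim, Rodriguez and Wang \cite{MRWp}.
The latter authors also describe the defect through Milnor fibers and complex links along a
stratification adapted to the isotropic quadric, first for smooth varieties \cite{MRWd} and recently for singular ones \cite{MRW26}.
We start from \cite{MRWp}. The toric input is that squaring all coordinates maps $X_A$ to itself
and turns the isotropic quadric into a hyperplane. As a result, no stratification other than the
one by faces appears in our formulas.

\begin{example}\rm
Let $A$ consist of the nine lattice points of the square $[0,2]^2$, and take unit weights.
It was observed in \cite[Example 3.1]{HS} that the ED degree falls from $36$ to $20$.
The set $S_\lambda$ consists of the four nodes of the curve $(1+t_1+t_1^2)(1+t_2+t_2^2)=0$.
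The projective degrees are $(8,8,4)$ for the square and $(2,2)$ for each edge. Theorem~\ref{thm:one} gives
$$ (8+2\cdot8+4\cdot4)-4\cdot(2+2\cdot2)+4\,=\,20. $$
In Theorem~\ref{thm:two} we have $\varepsilon(P)=4$ and $\mult_\lambda\Delta_P=4$, so the defect is $16$.
\hfill$\diamondsuit$
\end{example}

Theorems~\ref{thm:one} and \ref{thm:two} are proved in Sections~\ref{sec:ML} and \ref{sec:disc}.
Like (\ref{eq:HS}), they involve signs, and we do not obtain a cancellation-free formula.
The ingredients that depend on $\lambda$ are in general algebraic rather than polyhedral.
Section~\ref{sec:app} evaluates them, for all weights, for toric hypersurfaces,
for rank one matrices, and for the problem (\ref{eq:pairs}).

\section{Euler Obstructions and ML Bidegrees}\label{sec:ML}

We write $X=X_A$, and $x\circ y$ denotes the coordinatewise product. Put
$\ell_\lambda=\sum_i\lambda_ix_i$ and $q_\lambda=\sum_i\lambda_ix_i^2$, with zero sets $H_\lambda$ and
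$Q_\lambda$ in $\PP^{n-1}$. Let $h$ be the hyperplane class. The squaring map
$\sigma:\PP^{n-1}\to\PP^{n-1}$, $x\mapsto x\circ x$, satisfies
$\sigma^{-1}(H_\lambda)=Q_\lambda$ and $\sigma^*h=2h$.
It maps each torus $O_F$ onto itself as a covering of degree $2^{\dim F}$.

For a constructible function $\varphi$ on $\PP^{n-1}$, let $c_*(\varphi)$ be its Chern-Schwartz-MacPherson
class in the Chow group of $\PP^{n-1}$ \cite{Mac}. The map $c_*$ is additive and commutes with proper push-forward,
and $\int c_*(\varphi)$ is the weighted Euler characteristic $\chi(\varphi)$.
For a closed set $D$, we write $\varphi\backslash D$ for the function that equals $\varphi$ off $D$ and $0$ on $D$.
We use the signed Euler obstruction $e_W=(-1)^{\dim W}\Eu_W$. As $W$ runs over irreducible subvarieties,
these form a basis of the constructible functions.

Let $q$ be a nondegenerate quadratic form with zero set $Q\not\supset X$, and let $H$ be a general hyperplane.
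By \cite[Theorem 1.3]{MRWp}, applied in coordinates orthonormal for $q$,
\begin{equation}\label{eq:MRW}
\ED_q(X)\,=\,\chi\bigl(e_X\backslash(Q\cup H)\bigr).
\end{equation}
The next lemma is standard.

\begin{lemma}\label{lem:generic}
If $D$ is a general member of a base point free linear system of hypersurfaces of degree $r$, then
$c_*(\varphi\backslash D)=c_*(\varphi)/(1+rh)$.
\end{lemma}

\begin{proof}
By resolution of singularities and additivity we may assume $\varphi=\pi_*\one_Y$ for a morphism $\pi$ from
a smooth projective variety $Y$. By Bertini's Theorem, $\pi^{-1}(D)$ is a smooth divisor.
Adjunction gives $c_*(\one_{\pi^{-1}(D)})=c(TY)\cdot rh/(1+rh)$. Subtract this from $c(TY)$ and push forward.
\end{proof}

\begin{definition}\label{def:g}\rm
Let $F$ be a face of dimension $j$, and let $f(x_1,\ldots,x_n)$ be a form of positive degree that
is not identically zero on $X_F$. Its {\em toric polar map} is
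$$ \tau_f:\,X_F\dashrightarrow\PP(\CC F)\simeq\PP^j,\qquad x\mapsto A\cdot\bigl(x\circ\nabla f(x)\bigr). $$
By Euler's relation it is defined wherever $f\ne0$. Let $\Gamma_f$ be the closure of its graph, and $\eta$ the
hyperplane class of $\PP^j$. For $0\le k\le j$ we set $g_k(F,f)=\int_{\Gamma_f}h^{j-k}\eta^k$.
If $f$ vanishes on $X_F$ we set $g_k(F,f)=0$. We abbreviate $g_k(F,\lambda)=g_k(F,\ell_\lambda)$.
\end{definition}

When $X_F$ is a projective space, the following is a result of Fassarella, Medeiros and Salom\~ao \cite{FMS}.
We deduce the general case from a theorem of Maxim, Rodriguez, Wang and Wu \cite{MRWW}, which extends work of Huh \cite{Huh}.

\begin{lemma}\label{lem:csm}
We have $\,c_*(\one_{O_F}\backslash\{f=0\})=\sum_{k=0}^j(-1)^k g_k(F,f)\,[\PP^{j-k}]$.
\end{lemma}

\begin{proof}
Let $Z\subset(\CC^*)^N\subset\PP^N$ be smooth of pure dimension $j$ and closed in the torus.
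Let $v_i$ count the pairs $(z,w)$ such that $\sum_l w_l\,d\log x_l$ vanishes on $T_zZ$, where $z$ lies in a
general linear space of codimension $i$, and $w$ lies in a general affine $i$-plane in $\CC^N$.
Then \cite[Theorem 1.2]{MRWW}, applied to each component of $Z$, states that
$c_*(\one_Z)=\sum_i(-1)^{j-i}v_i[\PP^i]$.

We may assume that $f$ is nonzero on $X_F$, say of degree $r$. Discard the coordinates outside $F$, and let
$A_F$ be the matrix of the $N$ remaining columns. Let $Z$ be the hypersurface $\{f=1\}$ in the subtorus of $(\CC^*)^N$
lying over $O_F$. It is smooth by Euler's relation. The form $\sum_l w_l\,d\log x_l$ vanishes on $T_zZ$ if and only if
$A_Fw$ is a multiple of $A_F(z\circ\nabla f(z))$. For $i\le j$, the map $w\mapsto[A_Fw]$ identifies a general
affine $i$-plane with a dense open subset of a general $i$-plane in $\PP^j$.

On the closure $\overline Z\subset\PP^N$ we have $x_0^r=f(x)$. Hence dropping $x_0$ defines a finite morphism
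$\pi:\overline Z\to X_F$ of degree $r$ with $\pi^*h=h$. It follows that $v_i=r\cdot g_{j-i}(F,f)$.
Since $\pi_*\one_Z=r\cdot(\one_{O_F}\backslash\{f=0\})$, pushing forward along $\pi$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:anyq}
For every nondegenerate quadratic form $q$ that is not identically zero on~$X_A$,
$$ \ED_q(X_A)\,=\,\sum_F(-1)^{m-\dim F}\,\Eu(F)\sum_{k=0}^{\dim F}g_k(F,q). $$
\end{theorem}

\begin{proof}
For a face $F$ of dimension $j$, Lemmas~\ref{lem:generic} and \ref{lem:csm} give
$$ \chi\bigl(O_F\setminus(Q\cup H)\bigr)\,=\,\sum_k(-1)^kg_k(F,q)\int\frac{[\PP^{j-k}]}{1+h}\,=\,(-1)^j\sum_kg_k(F,q). $$
Now insert $e_X=(-1)^m\sum_F\Eu(F)\one_{O_F}$ into (\ref{eq:MRW}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Each $X_F$ contains a coordinate point, so neither $\ell_\lambda$ nor $q_\lambda$ vanishes on it.
We have $\tau_{q_\lambda}(x)=\tau_{\ell_\lambda}(\sigma(x))$. Hence $\sigma\times{\rm id}$ maps $\Gamma_{q_\lambda}$ onto
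$\Gamma_{\ell_\lambda}$ with degree $2^j$, where $j=\dim F$. It pulls $h$ back to $2h$ and $\eta$ back to $\eta$.
The projection formula gives $2^{j-k}g_k(F,q_\lambda)=2^jg_k(F,\lambda)$, that is,
$g_k(F,q_\lambda)=2^kg_k(F,\lambda)$. Substituting this into Theorem~\ref{thm:anyq} yields (\ref{eq:main}).
\end{proof}

\section{Discriminants and the Defect}\label{sec:disc}

For $W\subset\PP^{n-1}$, let $C(W)\subset\PP^{n-1}\times\CC^n$ be the closure of the set of pairs $(x,y)$ where
$x$ is a smooth point of $W$ and $\ell_y$ vanishes on the embedded tangent space at $x$.
It has dimension $n-1$. Its projectivization is the conormal variety $\Con(W)$, which projects onto the dual variety $W^\vee$.
For $x\in O_P$, the fiber of $C(X)$ is $\{y:A(x\circ y)=0\}$. Hence $A(x\circ y)=0$ on all of $C(X)$.

We use the following theorem of Seade, Tib\u{a}r and Verjovsky \cite{STV}; see also \cite[\S 2]{MRWp}.
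If $V$ is an irreducible closed subvariety of an affine space and $\ell$ is a general affine-linear function, then
\begin{equation}\label{eq:STV}
\#\{\hbox{critical points of $\ell$ on $V_{\rm smooth}$}\}\,=\,\chi\bigl(e_V\backslash\{\ell=0\}\bigr).
\end{equation}
It implies a variant of known formulas for the degree \cite{Ern} and multiplicities \cite{Par} of dual varieties.

\begin{lemma}\label{lem:pencil}
Let $W\subsetneq\PP^{n-1}$ be irreducible, let $\lambda\ne0$ be arbitrary, and let $\nu$ be general. Then
$$ \chi\bigl(e_W\backslash(H_\lambda\cup H_\nu)\bigr)\,=\,\deg\Delta_W-\mult_\lambda\Delta_W. $$
\end{lemma}

\begin{proof}
If $W\subset H_\lambda$ then $W^\vee$ is a cone with vertex $\lambda$, and both sides vanish.
Otherwise, by (\ref{eq:STV}), the left side counts the critical points of $\ell_\nu/\ell_\lambda$ on
$W_{\rm smooth}\setminus H_\lambda$. These correspond to the points $(x,y)$ of $\Con(W)$ over that open set with $y$ on the
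line through $\lambda$ and $\nu$. Their number is the degree of the composition
$\Con(W)\to W^\vee\dashrightarrow\PP^{n-2}$, where the second map is projection from $\lambda$.
This is zero if $W^\vee$ is not a hypersurface. If it is, then the first map is birational by biduality,
and the second has degree $\deg\Delta_W-\mult_\lambda\Delta_W$.
\end{proof}

For a subvariety $Y$ of pure dimension and general $\nu$, we define
\begin{equation}\label{eq:B}
B_\lambda(Y)\,=\,\chi\bigl(e_Y\backslash(Q_\lambda\cup Q_\nu)\bigr)\,=\,\chi\bigl((\sigma_*e_Y)\backslash(H_\lambda\cup H_\nu)\bigr).
\end{equation}
The diagonal quadrics have no base point. So Lemma~\ref{lem:generic} gives
$B_\lambda(Y)=\int c_*(e_Y\backslash Q_\lambda)/(1+2h)$, and this number is unchanged if $Q_\nu$ is replaced by a general quadric.

Put $c=c_*(e_X\backslash Q_\lambda)$. Euler obstructions are preserved by general hyperplane sections, so
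$e_{X\cap H_u}=-e_X\cdot\one_{H_u}$ for general $u$. By Lemma~\ref{lem:generic} and (\ref{eq:MRW}),
\begin{equation}\label{eq:BB}
B_\lambda(X)-B_\lambda(X\cap H_u)\,=\int\frac{c}{1+2h}\Bigl(1+\frac{h}{1+h}\Bigr)\,=\int\frac{c}{1+h}\,=\,\ED_\lambda(X).
\end{equation}

It remains to compute two push-forwards under $\sigma$. For faces $F\subsetneq G$, let $\bar A$ be the image of $A_G$
in the lattice $\ZZ A_G/(\ZZ A_G\cap\RR F)$. With volume normalized to that lattice, set
$$ \mu(G/F)\,=\,[\ZZ A_G\cap\RR F:\ZZ A_F]\cdot{\rm Vol}\bigl({\rm conv}(\bar A)\setminus{\rm conv}(\bar A\setminus\{0\})\bigr),
\qquad \mu(F/F)=1. $$
Matsui and Takeuchi \cite[Theorem 4.7]{MT} prove that
$\sum_{G\supseteq F}(-1)^{\dim G-\dim F}\mu(G/F)\Eu(G)=0$ for all $F\ne P$.
Applied to every face in place of $P$, this says that the triangular matrices $\bigl(\Eu_{X_G}(O_F)\bigr)$ and
$\bigl((-1)^{\dim G-\dim F}\mu(G/F)\bigr)$ are inverse to each other. Equivalently,
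\begin{equation}\label{eq:MT}
(-1)^{\dim G}\,\one_{O_G}\,=\,\sum_{F\subseteq G}\mu(G/F)\,e_{X_F}.
\end{equation}
If $X$ is smooth along $O_F$, then the faces $G\supseteq F$ form a Boolean lattice and $\Eu(G)=\mu(G/F)=1$.
The binomial theorem then turns (\ref{eq:eps}) into $\varepsilon(F)=2^{\dim F}$.

\begin{lemma}\label{lem:push}
{\rm (a)} We have $\,\sigma_*e_X=\sum_F\varepsilon(F)\,e_{X_F}$.

\noindent
{\rm (b)} Let $u$ be general and $Y=X\cap H_u$. Then $\sigma_*e_Y=e_{\sigma(Y)}$, and
$\Delta_{\sigma(Y)}=\Delta_{A,2A}(u,\,\cdot\,)$ up to a scalar.
(For $m=1$, take the sum of the $e$'s and the product of the $\Delta$'s over the points of $\sigma(Y)$.)
\end{lemma}

\begin{proof}
(a) We have $\sigma_*e_X=(-1)^m\sum_G2^{\dim G}\Eu(G)\one_{O_G}$. Substitute (\ref{eq:MT}).

(b) Write $\sigma_*e_Y=\sum_Wn_We_W$. Characteristic cycles commute with proper push-forward
\cite[Proposition 9.4.2]{KS}, and $\sigma$ pulls back the covector $\nu$ at $\sigma(x)$ to $2\,\nu\circ x$.
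Therefore, if $n_W\ne0$, then the $(n-1)$-dimensional variety $C(W)$ lies in the image under $\sigma\times{\rm id}$ of
$$ \Sigma\,=\,\{(x,\nu)\,:\,(x,\nu\circ x)\in C(Y)\}. $$
The map $\sigma$ is \'etale near $O_P$, so the part of $\Sigma$ over $O_P$ maps into $C(\sigma(Y))$.
We claim that the part over $X\setminus O_P$ has dimension at most $n-2$.

Every point of $C(Y)$ has the form $(x,y+bu)$ with $(x,y)\in C(X)$ and $b\in\CC$.
This is clear over $O_P$. It persists in the limit, because an unbounded sequence of scalars $b$ would force $u\in X^\vee$.
So we can write $\nu\circ x=y+bu$ on $\Sigma$. There are two cases.
\begin{itemize}
\item Let $b=0$ and $x\in O_F$. Then $A(\nu\circ x\circ x)=0$, which imposes $\dim F+1$ independent conditions on $\nu$.
Since $\dim(O_F\cap H_u)\le\dim F-1$, these points form a set of dimension at most $n-2$.
\item Let $b\ne0$, and rescale so that $b=1$. Note that $q_\nu(x)=0$ on $\Sigma$.
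The triples $(x,y,\nu)$ with $(x,y)\in C(X)$, $x\notin O_P$ and $q_\nu(x)=0$ form a set of dimension at most $(n-2)+(n-1)$.
Map this set to $\CC^n$ by $\nu\circ x-y$. The fiber over a general $u$ has dimension at most $n-3$.
Undoing the rescaling gives at most $n-2$.
\end{itemize}
This proves the claim. Hence only components of $\sigma(Y)$ have $n_W\neq0$.
For each of the finitely many elements $\zeta$ of order two in the torus $O_P$, the conditions $x\in H_u$ and
$\zeta\circ x\in H_u$ are independent conditions on $u$. So, for general $u$, they hold together only in codimension two in $O_P$.
Thus $\sigma$ is generically injective on $Y$, and the remaining coefficients $n_W$ equal $1$.

Consider now the pairs $(u,\nu)$ for which $\ell_u+q_\nu$ has a singular zero on the cone over $O_P$.
Their closure is the irreducible variety that defines $\Delta_{A,2A}$. At such a zero, Euler's relation gives $\ell_u+2q_\nu=0$,
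so $\ell_u=q_\nu=0$. We may rescale the point. So, for general $u$, the condition on $\nu$ is that $dq_\nu$ is a nonzero multiple of
$d\ell_u$ on the cone, at some point over $Y\cap O_P$. These $\nu$ are dense in the cone over $\sigma(Y)^\vee$.
That cone is therefore the general fiber of our irreducible variety over $u$-space.
Since a general fiber is reduced, the two discriminants agree.
\end{proof}

The inequalities (\ref{eq:bounds}) come from intersection theory on the conormal variety.
The setup for the ED degree is that of \cite[\S 5]{DHOST} and \cite{AH}.
What we need in addition is that the same nonnegative numbers govern $B_\lambda(X)$.
Let $h'$ be the hyperplane class of the dual space, so that $\delta_i=\int_{\Con(X)}h^i(h')^{n-2-i}$ are the polar degrees.

\begin{proposition}\label{prop:gamma}
Let $s=\dim S_\lambda$. There are integers $\gamma_0,\ldots,\gamma_s\ge0$, with $\gamma_s>0$, such that
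$$ \ED_\lambda(X)=\sum_i\delta_i-\sum_{i=0}^s\gamma_i \qquad\hbox{and}\qquad
B_\lambda(X)=\sum_i(i+1)\delta_i-\sum_{i=0}^s(i+1)\gamma_i. $$
If $S_\lambda=\emptyset$, these identities hold with no terms $\gamma_i$.
\end{proposition}

\begin{proof}
{\em Step 1: the tangency locus.} We claim that $(x,\lambda\circ x)\in C(X)$ if and only if $x\in X$ and $\sigma(x)\in S_\lambda$.
One direction holds because $A(x\circ y)=0$ on $C(X)$. Conversely, let $x\in O_F$ satisfy $A(\lambda\circ x\circ x)=0$,
and put $y=\lambda\circ x$. A one-parameter subgroup given by a supporting functional of $F$ produces points
$x(t)\in O_P$ that tend to $x$ and have the same coordinates as $x$ on $F$. Since $y$ is supported on $F$, we have
$A(x(t)\circ y)=0$. Hence $(x(t),y)\in C(X)$, and the claim follows in the limit.

{\em Step 2: a vector bundle.} Let $R$ be the bundle on $\PP^{n-1}$ with fibers $\CC^n/\CC(\lambda\circ x)$.
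On $\Con(X)$, the vector $y$ defines a map $\OO(-h')\to R$. Its zero scheme $Z$ embeds in the first factor $\PP^{n-1}$.
By Step 1, and since $\sigma:X\to X$ is finite and surjective, $\dim Z=s$.
Let $N$ be the blow-up of $\Con(X)$ along $Z$, with exceptional divisor $E$. It is irreducible of dimension $n-2$.
On $N$ we obtain a line subbundle $\OO(E-h')\subset R$. The quotient $\mathcal W$ has rank $n-2$, is globally generated, and satisfies
$$ c(\mathcal W)\,=\,\frac1{(1-h)(1-h'+E)}. $$
Off $E$, its fiber is $\CC^n/\langle\lambda\circ x,y\rangle$.

{\em Step 3: two counts.} The vectors $\lambda\circ u$, for $u\in\CC^n$, generate $\mathcal W$.
The gradients $\nabla q'(x)$ of all quadratic forms $q'$ generate $\mathcal W\otimes\OO(h)$.
In both cases a general section has only reduced zeros, and they lie in the dense open set where $x\in X_{\rm smooth}\setminus Q_\lambda$.

A zero of the first section is a relation $\lambda\circ u=\alpha\,\lambda\circ x+\beta y$. Here $\alpha\beta\neq0$ because $u$ is general.
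The relation says that $\alpha x$ is a critical point of the weighted distance from $u$.
A zero of the second section is a relation $\nabla q'(x)=\alpha\,\lambda\circ x+\beta y$. Here $\beta\ne0$, because
$\beta=0$ imposes $n-1>\dim X$ conditions. The relation says that $x$ is a critical point of $q'/q_\lambda$.
In both cases each critical point comes from exactly one zero. By (\ref{eq:STV}) for the second Veronese embedding
of $X\setminus Q_\lambda$, the function $q'/q_\lambda$ has $B_\lambda(X)$ critical points. Hence
$$ \ED_\lambda(X)=\int_Nc(\mathcal W),\qquad
B_\lambda(X)=\int_Nc_{n-2}(\mathcal W\otimes\OO(h))=\int_N\frac{c(\mathcal W)}{1-h}. $$
We have $h'=h$ on $E$, and
$$ c(\mathcal W)\,=\,\frac1{(1-h)(1-h')}\,-\,\frac{E\cdot c(\mathcal W)}{1-h'}. $$
This gives both identities, with $\gamma_i=\int_Eh^i\,c_{n-3-i}(\mathcal W)$.

{\em Step 4: positivity.} As $\OO(h)$ and $\mathcal W$ are globally generated, each component of $E$ contributes a nonnegative
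amount to $\gamma_i$. Since $E$ maps onto $Z$, we have $\gamma_i=0$ for $i>s$.
The divisor $E$ embeds in the bundle of lines $\PP(R)|_Z$, and $\mathcal W$ restricts to the universal quotient bundle.
Cutting $E$ with $s$ general hyperplanes in $x$ gives a nonzero effective cycle of dimension $n-3-s$, contained in finitely many fibers $\PP^{n-2}$.
On such a fiber, $c_k(\mathcal W)$ is the $k$-th power of the hyperplane class. Therefore $\gamma_s>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $D_u=\Delta_{A,2A}(u,\,\cdot\,)$. By (\ref{eq:B}) and Lemmas~\ref{lem:pencil} and \ref{lem:push},
$$ B_\lambda(X)=\sum_F\varepsilon(F)\deg\Delta_F-M(\lambda),\qquad
B_\lambda(X\cap H_u)=\deg D_u-\mult_\lambda D_u. $$
For generic weights all multiplicities vanish. Subtracting (\ref{eq:BB}) for $\lambda$ from (\ref{eq:BB}) for generic weights
gives (\ref{eq:defect}). The base locus is empty for generic weights, so the same subtraction in Proposition~\ref{prop:gamma} gives
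$$ \gED(X)-\ED_\lambda(X)=\sum_{i=0}^s\gamma_i,\qquad M(\lambda)=\sum_{i=0}^s(i+1)\gamma_i. $$
If $E_A(\lambda)\neq0$ then both sums are empty. Otherwise $\gamma_i\ge0$ and $\gamma_s>0$.
This proves (\ref{eq:bounds}), and the two sums agree exactly when $s=0$.
\end{proof}

\begin{remark}\rm
Suppose that $\dim F>0$ and $\Delta_F\ne1$, and let $\lambda$ be a general zero of $\Delta_F$.
By biduality, $\lambda$ lies on no other dual variety $X_G^\vee$, and $S_\lambda$ is a single point.
So the defect is exactly $\varepsilon(F)$. In particular, the alternating sum (\ref{eq:eps}) is positive for such faces.
\end{remark}

\section{Hypersurfaces, Matrices and Hypersimplices}\label{sec:app}

We begin with codimension one. Let $X_A$ be defined by
$x_1^{c_1}\cdots x_r^{c_r}=x_{r+1}^{c_{r+1}}\cdots x_n^{c_n}$, where the $c_i$ are positive integers with greatest common divisor $1$,
and both sides have degree $D$. Its generic ED degree is given in \cite[Corollary 3.8]{HS}. Only one other value occurs.

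\begin{corollary}
The defect of this toric hypersurface is $2^{n-2}$ if
$$ \prod_{i\le r}(c_i/\lambda_i)^{c_i}\,=\,(-1)^D\prod_{i>r}(c_i/\lambda_i)^{c_i}, $$
and it is zero for all other $\lambda\in(\CC^*)^n$.
\end{corollary}

\begin{proof}
The kernel of $A$ is spanned by $(c_1,\ldots,c_r,-c_{r+1},\ldots,-c_n)$. So $S_\lambda$ is one point if the displayed
equation holds, and empty otherwise. That equation defines $\{\Delta_P=0\}$ in the torus, where it is smooth.
The columns on a proper face $F$ are linearly independent, so $\Delta_F(\lambda)\ne0$.
By Theorem~\ref{thm:two}, a nonzero defect equals $\varepsilon(P)=2^{n-2}$.
\end{proof}

For matrices, $S_\lambda$ can have large dimension. The next formula covers that situation.

\begin{proposition}\label{prop:clean}
Suppose that $X_A$ is smooth away from its torus fixed points. Suppose also that, for each face $F$ of positive dimension,
the singular scheme $Z_F$ of the hypersurface $X_F\cap H_\lambda$ in $X_F$ is smooth or empty. Then
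$$ \gED(X_A)-\ED_\lambda(X_A)\,=\,\sum_{\dim F>0}2^{\dim F}\int_{Z_F}\frac{c(T^*Z_F)}{(1-h)(1-h/2)}. $$
\end{proposition}

\begin{proof}
Push the last integral in (\ref{eq:BB}) forward along $\sigma$. By Lemma~\ref{lem:push}(a) and $\sigma^*h=2h$,
$$ \ED_\lambda(X_A)\,=\,\sum_F\varepsilon(F)\int\frac{c_*(e_{X_F}\backslash H_\lambda)}{1+h/2}. $$
The hyperplane $H_\lambda$ misses the fixed points, so the terms for vertices do not depend on $\lambda$.
For any other face, $\varepsilon(F)=2^{\dim F}$, and the divisor $K=X_F\cap H_\lambda$ lies in the smooth locus of $X_F$.
Hence $e_{X_F}\backslash H_\lambda=e_{X_F}-(-1)^{\dim F}\one_K$.
Since $Z_F$ is smooth, the Hessian identifies its normal bundle with its conormal bundle twisted by $\OO(h)$.
Aluffi's formula \cite[Theorem I.4]{Al}, which allows $K$ to be non-reduced, then reads
$$ c_*(\one_K)\,=\,\frac{c(TX_F)}{1+h}\cap[K]\,+\,(-1)^{\dim F-\dim Z_F}\,\frac{c(TZ_F)}{1+h}\cap[Z_F], $$
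with the last term summed over components. The image of the first term in $\PP^{n-1}$ is independent of $\lambda$,
and the second term is absent for generic $\lambda$. So $F$ contributes
$2^{\dim F}(-1)^{\dim Z_F}\int_{Z_F}c(TZ_F)/\bigl((1+h)(1+h/2)\bigr)$ to the defect. This equals the stated term.
\end{proof}

Weighted low rank approximation was studied in \cite{OSS}. In rank one we can now handle every weight matrix
$\Lambda=(\lambda_{ij})$ with nonzero entries. The answers depend only on ranks of submatrices of $\Lambda$.
For related results on ML degrees see \cite{CHKO,Old}. Define integers $\kappa(\alpha,\beta)$ by
$$ \sum_{\alpha,\beta\ge0}\kappa(\alpha,\beta)\,x^\alpha y^\beta\,=\,\frac{xy}{(1-4xy)(1+x+y)}. $$

\begin{corollary}\label{cor:segre}
Let $X_A=\PP^{a-1}\times\PP^{b-1}$ be the variety of $a\times b$-matrices of rank one. Then
$$ \ED_\Lambda(X_A)\,=\,\gED(X_A)-\sum_{I,J}4^{r}\,\kappa(|I|-r,|J|-r). $$
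Here $I$ and $J$ run over nonempty sets of rows and columns, and $r$ is the rank of the submatrix~$\Lambda_{IJ}$.
\end{corollary}

\begin{proof}
The faces are indexed by the pairs $(I,J)$, and $\ell_\lambda$ restricts to the bilinear form $\Lambda_{IJ}$.
Its singular scheme is the product $Z_F=\PP^{\alpha-1}\times\PP^{\beta-1}$ of the two kernels, where $\alpha=|I|-r$ and $\beta=|J|-r$.
If $\alpha\beta=0$ it is empty. Otherwise $\dim F=2r+\dim Z_F$, so the term in Proposition~\ref{prop:clean}
is $4^r$ times the coefficient of $v^{\alpha-1}w^{\beta-1}$ in
$$ \frac{(1-2v)^\alpha(1-2w)^\beta}{(1-2v-2w)(1-v-w)}. $$
Write this coefficient as a residue, and substitute $v=x/(1+2x)$ and $w=y/(1+2y)$.
It becomes the residue of $x^{-\alpha}y^{-\beta}\,dx\,dy/\bigl((1-4xy)(1+x+y)\bigr)$, which is $\kappa(\alpha,\beta)$.
\end{proof}

\begin{example}\rm
For $3\times3$-matrices the generic ED degree is $39$. We have $\kappa(1,1)=1$, $\kappa(1,2)=\kappa(2,1)=-1$ and $\kappa(2,2)=6$.
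If $\Lambda$ is singular and has no vanishing $2\times2$-minor, then the ED degree is $39-16=23$.
For unit weights it is $39-4\cdot(9-6+6)=3$, in agreement with the Eckart-Young Theorem.
\hfill$\diamondsuit$
\end{example}

Finally, let $\Lambda$ be a symmetric $d\times d$-matrix, with principal submatrices $\Lambda_I$, and consider the objective
$\sum_{i,j}\lambda_{ij}(t_it_j-u_{ij})^2$. If all $\lambda_{ij}$ are nonzero, the model is the quadratic Veronese variety.
If exactly the diagonal entries vanish, we have the problem (\ref{eq:pairs}), and $P$ is the second hypersimplex.

\begin{corollary}\label{cor:sym}
For the quadratic Veronese variety,
$$ \ED_\Lambda(X_A)\,=\sum_{I\ne\emptyset,\ \det\Lambda_I\ne0}2^{|I|-1}. $$
For the second hypersimplex with $d\ge4$,
$$ \ED_\Lambda(X_A)\,=\,\frac{3^d-1}{2}-3d\,-\sum_{|I|\ge4,\ \det\Lambda_I=0}2^{|I|-1}. $$
\end{corollary}

\begin{proof}
In the Veronese case, $X_F=\PP^{|I|-1}$, and $\ell_\lambda$ restricts to the quadratic form $\Lambda_I$.
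Hence $Z_F=\PP(\ker\Lambda_I)$, and $h=2z$ for the hyperplane class $z$. If the kernel has dimension $k\ge1$, the integral in
Proposition~\ref{prop:clean} is the coefficient of $z^{k-1}$ in $(1-z)^{k-1}/(1-2z)$. This is $(2-1)^{k-1}=1$.
So each vanishing principal minor contributes $2^{|I|-1}$ to the defect.
Formula (\ref{eq:HS}), with $V_j=2^j\binom d{j+1}$, gives the generic value $(3^d-1)/2=\sum_{I\ne\emptyset}2^{|I|-1}$.

For the hypersimplex, \cite[Proposition 4.7]{HS} and its proof show that $X_A$ has isolated singularities and that
$V_j=\binom d{j+1}(2^j+d-2j-2)$. So (\ref{eq:HS}) gives the generic value $(3^d-1)/2-3d$.
Each face is either a simplex, which has linearly independent columns and whose orbit misses $S_\lambda$, or the second hypersimplex on a set $I$ with $|I|\ge4$.
In the latter case, the map $t\mapsto(t_it_j)$ identifies the points of $\PP^{|I|-1}$ having at least three nonzero coordinates with an
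open subset of $X_F$. The complement consists of orbits of simplices, so this open subset contains $Z_F$.
Every nonzero vector in $\ker\Lambda_I$ has at least three nonzero coordinates, because $\Lambda_I$ is zero exactly on its diagonal.
Thus again $Z_F=\PP(\ker\Lambda_I)$ with $h=2z$, and a vanishing minor contributes $2^{|I|-1}$.
\end{proof}

For the Veronese surface, the first formula accounts for the values $13$, $11$ and $3$ in \cite[Example 4.2]{HS}.
The second formula gives the algebraic degree of (\ref{eq:pairs}) for all nonzero weights.
For the special weights in the first paragraph of this paper we have $\det\Lambda=0$, and the count is $28-8=20$.

\begin{small}
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Al} P.~Aluffi: Chern classes for singular hypersurfaces, {\em Trans. Amer. Math. Soc.} {\bf 351} (1999) 3989--4026.

\bibitem{AH} P.~Aluffi and C.~Harris: The Euclidean distance degree of smooth complex projective varieties, {\em Algebra Number Theory} {\bf 12} (2018) 2005--2032.

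\bibitem{Am} C.~Am\'endola, N.~Bliss, I.~Burke, C.~Gibbons, M.~Helmer, S.~Ho\c{s}ten, E.~Nash, J.~Rodriguez and D.~Smolkin: The maximum likelihood degree of toric varieties, {\em J. Symbolic Comput.} {\bf 92} (2019) 222--242.

\bibitem{CHKO} O.~Clarke, S.~Ho\c{s}ten, N.~Kushnerchuk and J.~Oldekop: Matroid stratification of ML degrees of independence models, {\tt arXiv:2312.10010}.

\bibitem{DHOST} J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels and R.~Thomas: The Euclidean distance degree of an algebraic variety, {\em Found. Comput. Math.} {\bf 16} (2016) 99--149.

\bibitem{Ern} L.~Ernstr\"om: A Pl\"ucker formula for singular projective varieties, {\em Comm. Algebra} {\bf 25} (1997) 2897--2901.

\bibitem{FMS} T.~Fassarella, N.~Medeiros and R.~Salom\~ao: Toric polar maps and characteristic classes, {\tt arXiv:2205.03957}.

\bibitem{GKZ} I.~Gel'fand, M.~Kapranov and A.~Zelevinsky: {\em Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

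\bibitem{HS} M.~Helmer and B.~Sturmfels: Nearest points on toric varieties, {\em Math. Scand.} {\bf 122} (2018) 213--238.

\bibitem{Huh} J.~Huh: The maximum likelihood degree of a very affine variety, {\em Compos. Math.} {\bf 149} (2013) 1245--1266.

\bibitem{HuSt} J.~Huh and B.~Sturmfels: Likelihood geometry, in {\em Combinatorial Algebraic Geometry}, Lecture Notes in Math. {\bf 2108}, Springer, 2014, 63--117.

\bibitem{KS} M.~Kashiwara and P.~Schapira: {\em Sheaves on Manifolds}, Springer, 1990.

\bibitem{Mac} R.~MacPherson: Chern classes for singular algebraic varieties, {\em Ann. of Math.} {\bf 100} (1974) 423--432.

\bibitem{MT} Y.~Matsui and K.~Takeuchi: A geometric degree formula for $A$-discriminants and Euler obstructions of toric varieties, {\em Adv. Math.} {\bf 226} (2011) 2040--2064.

\bibitem{MRWp} L.~Maxim, J.~Rodriguez and B.~Wang: Euclidean distance degree of projective varieties, {\em Int. Math. Res. Not.} (2021), {\tt arXiv:1901.05550}.

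\bibitem{MRWd} L.~Maxim, J.~Rodriguez and B.~Wang: Defect of Euclidean distance degree, {\em Adv. in Appl. Math.} {\bf 121} (2020), {\tt arXiv:1905.06758}.

\bibitem{MRWs} L.~Maxim, J.~Rodriguez and B.~Wang: Applications of singularity theory in applied algebraic geometry and algebraic statistics, {\tt arXiv:2305.19842}.

\bibitem{MRW26} L.~Maxim, J.~Rodriguez and B.~Wang: Euclidean distance degree defect of singular projective varieties, {\tt arXiv:2605.13726}.

\bibitem{MRWW} L.~Maxim, J.~Rodriguez, B.~Wang and L.~Wu: Logarithmic cotangent bundles, Chern-Mather classes, and the Huh-Sturmfels involution conjecture, {\em Comm. Pure Appl. Math.} {\bf 77} (2024), {\tt arXiv:2202.00554}.

\bibitem{Old} J.~Oldekop: Euler stratifications of second hypersimplices via delta-matroids, {\tt arXiv:2606.16482}.

\bibitem{OSS} G.~Ottaviani, P.-J.~Spaenlehauer and B.~Sturmfels: Exact solutions in structured low-rank approximation, {\em SIAM J. Matrix Anal. Appl.} {\bf 35} (2014) 1521--1542.

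\bibitem{Par} A.~Parusi\'nski: Multiplicity of the dual variety, {\em Bull. London Math. Soc.} {\bf 23} (1991) 429--436.

\bibitem{STV} J.~Seade, M.~Tib\u{a}r and A.~Verjovsky: Global Euler obstruction and polar invariants, {\em Math. Ann.} {\bf 333} (2005) 393--403.

\end{thebibliography}
\end{small}

\end{document}
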